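\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Pro-isomorphic zeta functions by a direct count]{Pro-isomorphic zeta functions of some $D^\ast$ Lie lattices by a direct count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moadim-Lesimcha and Schein found the local pro-isomorphic zeta functions of the class-two-nilpotent Lie lattices attached to irreducible monic integer polynomials of degree at least three. We give a short, self-contained proof of their theorem, including the ramified primes and the functional equation. The relevant subalgebras are listed and counted by linear algebra, without algebraic groups or $p$-adic integration.
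\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pro-isomorphic zeta functions}
Let $\cL$ be a Lie lattice, that is, a Lie ring that is free of finite rank over $\Z$. For a prime $p$, put
\[
\zeta^\wedge_{\cL,p}(s)=\sum_{M}\,[\cL\otimes\Z_p:M]^{-s},
\]
where $M$ runs over the $\Z_p$-subalgebras of $\cL\otimes\Z_p$ that are isomorphic to $\cL\otimes\Z_p$. These series are the Euler factors of the pro-isomorphic zeta function of $\cL$. They go back to Grunewald, Segal, and Smith~\cite{GSS}, who used them to count the finite-index subgroups of a nilpotent group having the same profinite completion as the whole group.

Moadim-Lesimcha and Schein~\cite{MS} evaluated $\zeta^\wedge_{\cL,p}(s)$ for a family of lattices coming from the classification of $D^\ast$-groups by Grunewald and Segal~\cite{GS}. The purpose of this note is to give a simpler proof of their main theorem.

\subsection{Statement of results}
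Let $f(x)=x^n+a_{n-1}x^{n-1}+\dots+a_0\in\Z[x]$ be irreducible. Its companion matrix $C_f$ has last row $(-a_0,\dots,-a_{n-1})$, has $1$ in position $(i,i+1)$ for $i<n$, and is zero elsewhere. The Lie lattice $\cL_f$ has basis $x_1,\dots,x_n,y_1,\dots,y_n,z_1,z_2$, where $z_1,z_2$ are central and
\[
[x_i,x_j]=[y_i,y_j]=0,\qquad [x_i,y_j]=\delta_{ij}z_1+(C_f)_{ij}z_2 .
\]
Write $K=\Q(\beta)$ for the field generated by a root $\beta$ of $f$, and $\cO_K$ for its ring of integers. The conductor $\cF_f$ is the largest $\cO_K$-ideal inside $\Z[\beta]$. A prime $p$ has decomposition type $(\mathbf e,\mathbf f)=((e_1,\dots,e_r),(f_1,\dots,f_r))$ if $p\cO_K=\p_1^{e_1}\cdots\p_r^{e_r}$ for distinct prime ideals $\p_i$ of norm $q_i=p^{f_i}$. For any vectors $\mathbf e,\mathbf f$ of positive integers with $\sum_i e_if_i=n$, define
\[
W_{\mathbf e,\mathbf f}(X,Y)=\prod_{i=1}^r\frac1{1-X^{f_i}}\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\frac{X^{\sum_{i\in I}f_i}}{1-X^{4n+\sum_{i\in I}e_if_i}\,Y^{n+2}} .
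\]

\begin{thm}[{\cite[Theorem~1.1]{MS}}]\label{thm:main}
Suppose that $n\ge3$. Then
\[
\zeta^\wedge_{\cL_f,p}(s)=W_{\mathbf e,\mathbf f}(p,p^{-s})
\]
for every prime $p$ that is coprime to $\cF_f$ and of decomposition type $(\mathbf e,\mathbf f)$ in $K$. For $\mathbf e=\mathbf 1=(1,\dots,1)$ one has
\begin{equation}\label{equ:fe}
W_{\mathbf 1,\mathbf f}(X^{-1},Y^{-1})=(-1)^{r+1}X^{9n}Y^{2n+4}\,W_{\mathbf 1,\mathbf f}(X,Y).
\end{equation}
\end{thm}

In~\cite{MS} the monomial $X^{9n}Y^{2n+4}$ is written as its value $p^{9n-(2n+4)s}$.

\subsection{Overview}
The proof in~\cite{MS} writes the zeta function as a Haar integral over the $\Q_p$-points of the algebraic automorphism group of $\cL_f$. It takes the structure of that group from two theorems of Berman, Klopsch, and Onn~\cite{BKO,BKOv2}, and evaluates the integral using the Cartan decomposition of $\mathrm{SL}_2$ over $p$-adic fields. The functional equation is deduced from a reciprocity for a function of $2^r$ variables.

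Here we look only at the images of injective endomorphisms. Modulo its center, $\cL_f\otimes\Z_p$ is a free module of rank two over $R=\cO_K\otimes\Z_p$. Proposition~\ref{pro:main} shows that a subalgebra is isomorphic to $\cL_f\otimes\Z_p$ exactly when, for some $v\ge 0$, it meets the center in $p^v$ times the center and projects onto an $R$-submodule of determinant $p^v$. The main point is that a nonzero polynomial of degree at most two cannot vanish at $\beta$ modulo $p$ when $n\ge3$. The submodules are then counted by Hermite normal form. Beyond linear algebra, we use only the decomposition of $R$ into rings of integers of $p$-adic fields.

\subsection{Related work}
Several ingredients have precedents, although no result from the following papers is needed in the proof. The action of $\mathrm{SL}_2$ over $\Q[x]/(f)$ on $\cL_f\otimes\Q$ is described in~\cite{BKO}. Over finite fields, Brooksbank, Maglione, and Wilson~\cite{BMW} realize the analogous groups as central quotients of Heisenberg groups, and study a pair of alternating forms through its \emph{slope}, the quotient of one form by the other. Lewis and Wilson~\cite{LW} analyze isomorphisms between quotients of Heisenberg groups by recovering the underlying field from the commutator map. Lemma~\ref{lem:model} and Step~1 of Proposition~\ref{pro:main} are integral versions of these ideas.

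Sorting subalgebras by their intersection with the center and their image modulo the center is standard since~\cite{GSS}, and Lemma~\ref{lem:count} is classical. The series~\eqref{equ:series} and its summation also form the last step in~\cite{MS}, and our proof of~\eqref{equ:fe} rests on the same cancellation as~\cite[Proposition~2.2]{MS}. For recent progress on the integral method, see du~Sautoy~\cite{duS}, who treats quasi-split reductive groups at almost all places.

\section{Preliminaries}
Fix $f$ of degree $n\ge3$ and a prime $p$ coprime to $\cF_f$. Then $\cO_K=\Z[\beta]+p\cO_K$, so Nakayama's lemma gives
\[
R:=\Z_p[x]/(f)=\Z_p[\beta]=\cO_K\otimes\Z_p=\prod_{i=1}^r\cO_{K_{\p_i}} .
\]
Thus every ideal of $R$ is principal, and $R$ is the set of elements of $A:=R\otimes\Q_p$ that are integral over $\Z_p$. Put $V=R^2$, $Z=\Z_pz_1\oplus\Z_pz_2$, and $L=\cL_f\otimes\Z_p$. Note that $Z=[L,L]$, since $[x_1,y_1]=z_1$ and $[x_1,y_2]=z_2$.

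\subsection{The bracket as a determinant}
Let $\lambda:A\to\Q_p$ be the coefficient of $\beta^{n-1}$ with respect to the basis $1,\beta,\dots,\beta^{n-1}$. Define an alternating $\Q_p$-bilinear form on $A^2$ by
\[
\omega(u,w)=\lambda(u_1w_2-u_2w_1).
\]
For every $B\in\mathrm M_2(A)$ we have
\begin{equation}\label{equ:det}
\omega(Bu,Bw)=\omega((\det B)u,w).
\end{equation}
A form is \emph{unimodular} on a $\Z_p$-lattice if its Gram matrix in a basis of the lattice is invertible over $\Z_p$.

\begin{lem}\label{lem:model}
We may identify $L$ with $V\oplus Z$, where $Z$ is central and
\begin{equation}\label{equ:bracket}
[u,w]=\omega(u,w)z_1+\omega(\beta u,w)z_2\qquad(u,w\in V).
\end{equation}
For $\alpha\in A$, the form $\omega(\alpha u,w)$ is unimodular on $V$ if and only if $\alpha\in R^\times$.
\end{lem}

\begin{proof}
The integral matrix $(\lambda(\beta^{i+j}))_{0\le i,j<n}$ has ones on its antidiagonal and zeros above it, so its determinant is $\pm1$. Hence $R$ has a $\Z_p$-basis $\beta_1^*,\dots,\beta_n^*$ with $\lambda(\beta^{i-1}\beta_j^*)=\delta_{ij}$. Identify $x_i$ with $(\beta^{i-1},0)$ and $y_j$ with $(0,\beta_j^*)$. Then $\omega(x_i,y_j)=\delta_{ij}$, and $\omega(\beta x_i,y_j)=(C_f)_{ij}$ because $\beta x_i=\sum_j(C_f)_{ij}x_j$. Both forms in~\eqref{equ:bracket} are alternating and vanish on $R\oplus0$ and on $0\oplus R$. This proves~\eqref{equ:bracket} and shows that $\omega$ is unimodular on $V$. Consequently $\omega(\alpha u,w)$ is unimodular on $V$ if and only if $\alpha V=V$, that is, $\alpha\in R^\times$.
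\end{proof}

\subsection{Submodules of given determinant}
For $v\ge0$, let
\[
\cS_v=\{BV: B\in\mathrm M_2(R),\ \det B\in p^vR^\times\}.
\]
After multiplying a column of $B$ by a unit, we may always take $\det B=p^v$.

\begin{lem}\label{lem:count}
Every $R$-submodule of finite index in $V$ is of the form $BV$ with $B\in\mathrm M_2(R)$ and $\det B\in A^\times$. The members of $\cS_v$ have index $p^{nv}$ in $V$, and
\[
|\cS_v|=\prod_{i=1}^r\bigl(1+q_i+\dots+q_i^{e_iv}\bigr).
\]
\end{lem}

\begin{proof}
Fix a generator for each ideal of finite index in $R$; these generators are invertible in $A$. A submodule $\Lambda$ of finite index meets $R\oplus0$ in some $aR\oplus 0$, has some $dR$ as its second projection, and contains a vector $(b,d)$. Then $\Lambda=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)V$, and $\Lambda\mapsto(aR,\,dR,\,b+aR)$ is a bijection onto the set of all such triples. Two matrices with image $\Lambda$ differ by a right factor in $\mathrm{GL}_2(R)$, so $\Lambda\in\cS_v$ if and only if $adR=p^vR$. In that case $[V:\Lambda]=|R/adR|=p^{nv}$. The ideal $aR$ may be any divisor of $p^vR=\prod_i(\p_iR)^{e_iv}$. It determines $dR$ and leaves $|R/aR|$ choices for $b+aR$. Summing $|R/aR|$ over these divisors gives the formula.
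\end{proof}

\section{Computation}

\subsection{The subalgebras isomorphic to $L$}

\begin{pro}\label{pro:main}
Let $M\subseteq L$ be a $\Z_p$-submodule, with projection $\Lambda$ to $V$. Then $M$ is a subalgebra isomorphic to $L$ if and only if $M\cap Z=p^vZ$ and $\Lambda\in\cS_v$ for some $v\ge0$.
\end{pro}

\begin{proof}
Suppose that $M\cap Z=p^vZ$ and $\Lambda=BV$ with $\det B=p^v$. Since $V$ is free over $\Z_p$, there is a linear map $t:V\to Z$ with $Bu+t(u)\in M$ for all $u\in V$. Then $u+z\mapsto Bu+t(u)+p^vz$ is a linear bijection $L\to M$. It preserves brackets, because $[Bu,Bw]=p^v[u,w]$ by~\eqref{equ:det} and~\eqref{equ:bracket}.

Conversely, let $M=\varphi(L)$ for an injective Lie endomorphism $\varphi$ of $L$. As $Z=[L,L]$, we can write $\varphi(z_j)=h_{1j}z_1+h_{2j}z_2$ with $h_{ij}\in\Z_p$, and $\varphi$ induces an endomorphism $g$ of $V=L/Z$. Since $\det\varphi\neq0$, the map $g$ extends to a $\Q_p$-linear automorphism of $A^2$. Hence $\Lambda=gV$ has finite index in $V$, and $M\cap Z=\varphi(Z)$. Put
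\[
\xi=h_{11}+h_{12}\beta,\qquad \eta=h_{21}+h_{22}\beta .
\]
Comparing the coefficients of $z_1$ and $z_2$ in $[gu,gw]=\varphi([u,w])$ gives
\begin{equation}\label{equ:forms}
\omega(gu,gw)=\omega(\xi u,w),\qquad \omega(\beta gu,gw)=\omega(\eta u,w)\qquad(u,w\in A^2).
\end{equation}

\smallskip\noindent
\emph{Step 1: $\Lambda$ is an $R$-module.} The form $\omega(gu,gw)$ is nondegenerate, so $\xi\in A^\times$. Set $\gamma=\eta/\xi$. By~\eqref{equ:forms},
\[
\omega(g\gamma u,gw)=\omega(\eta u,w)=\omega(\beta gu,gw),
\]
whence $g^{-1}\beta g=\gamma$ as operators on $A^2$. So conjugation by $g$ maps $A=\Q_p[\beta]$ injectively into itself, and is therefore an automorphism of the $\Q_p$-algebra $A$. An automorphism permutes the integral elements, so
\begin{equation}\label{equ:generator}
R=\Z_p[\gamma].
\end{equation}
In particular, $\beta\Lambda=g\gamma V\subseteq gV=\Lambda$.

\smallskip\noindent
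\emph{Step 2: $M\cap Z=p^vZ$ and $\xi\in p^vR^\times$ for some $v\geq 0$.} The elements $\xi$ and $\eta$ lie in $E=\Z_p+\Z_p\beta$, which is a direct summand of the $\Z_p$-module $R$. Write $\xi=p^v\xi_0$ with $\xi_0\in E\setminus pE$. Then $\xi_0\gamma=p^{-v}\eta$ lies in $R\cap\Q_pE=E$.

We claim that $\xi_0$ and $\xi_0\gamma$ are linearly independent modulo $p$. Otherwise $\xi_0\gamma\equiv c\,\xi_0\pmod{pR}$ for some $c\in\Z_p$. By~\eqref{equ:generator} we have $\beta=P(\gamma)$ with $P\in\Z_p[x]$, and so
\[
\xi_0\cdot(\beta-P(c))\equiv0\pmod{pR}.
\]
The left-hand side reduces to a nonzero polynomial in $\beta$ over $\mathbb F_p$ of degree at most two. This is impossible, since $n\ge3$ makes $1,\beta,\beta^2$ linearly independent in $R/pR$.

Thus $p^{-v}\xi=\xi_0$ and $p^{-v}\eta=\xi_0\gamma$ form a basis of $E$. This says that $p^{-v}(h_{ij})\in\mathrm{GL}_2(\Z_p)$, so $\varphi(Z)=p^vZ$. It also gives $1\in E\subseteq\xi_0R$, so $\xi_0\in R^\times$.

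\smallskip\noindent
\emph{Step 3: $\Lambda\in\cS_v$.} By~\eqref{equ:forms}, Step~2, and Lemma~\ref{lem:model}, the form $p^{-v}\omega$ is unimodular on $\Lambda=gV$. By Step~1 and Lemma~\ref{lem:count}, we also have $\Lambda=BV$ for some $B\in\mathrm M_2(R)$. Hence $p^{-v}\omega(Bu,Bw)=\omega(p^{-v}(\det B)u,w)$ is unimodular on $V$, and Lemma~\ref{lem:model} gives $\det B\in p^vR^\times$.
\end{proof}

\begin{rem}
Step~2 shows that $\varphi|_Z$ is a scalar times an element of $\mathrm{GL}(Z)$. It need not be a scalar. For $f(x)=x^4-2$, the entry $(C_f)_{ij}$ vanishes unless $i+j$ is odd, so
\[
x_i\mapsto(-1)^ix_i,\qquad y_i\mapsto(-1)^iy_i,\qquad z_1\mapsto z_1,\qquad z_2\mapsto-z_2
\]
is an automorphism of $\cL_f$. Automorphisms of this kind are missing from the description in~\cite[Proposition~3.1]{MS}, where the action on the center is always scalar. Proposition~\ref{pro:main} shows that they yield no further subalgebras, so the formula of~\cite{MS} is unaffected.
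\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $v\ge0$ and $\Lambda\in\cS_v$. The $\Z_p$-submodules $M\subseteq L$ with $M\cap Z=p^vZ$ and projection $\Lambda$ are the preimages in $L$ of the graphs of the linear maps $\Lambda\to Z/p^vZ$. There are $(p^{2v})^{2n}=p^{4nv}$ of them, each of index $[V:\Lambda][Z:p^vZ]=p^{(n+2)v}$. Proposition~\ref{pro:main} and Lemma~\ref{lem:count} therefore give
\begin{equation}\label{equ:series}
\zeta^\wedge_{\cL_f,p}(s)=\sum_{v\ge0}p^{(4n-(n+2)s)v}\prod_{i=1}^r\frac{1-p^{f_i}p^{e_if_iv}}{1-p^{f_i}} .
\end{equation}
Expand the product of the numerators as a sum over subsets $I\subseteq\{1,\dots,r\}$. For each $I$ the sum over $v$ is a geometric series, and the total is $W_{\mathbf e,\mathbf f}(p,p^{-s})$.

Now let $\mathbf e=\mathbf 1$, and put $T=X^{4n}Y^{n+2}$ and $X_I=X^{\sum_{i\in I}f_i}$, so that
\[
W_{\mathbf 1,\mathbf f}(X,Y)=\prod_{i=1}^r\frac1{1-X^{f_i}}\sum_I(-1)^{|I|}\frac{X_I}{1-X_IT}.
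\]
Inverting $X$ and $Y$ multiplies the product by $(-1)^rX^n$. It multiplies the sum by $-T^2$, because
\[
\frac{X_I^{-1}}{1-X_I^{-1}T^{-1}}=-T-T^2\frac{X_I}{1-X_IT}
\qquad\text{and}\qquad\sum_I(-1)^{|I|}=0 .
\]
Since $X^nT^2=X^{9n}Y^{2n+4}$, this proves~\eqref{equ:fe}. \qed

\begin{thebibliography}{9}

\bibitem{BKO}
M.~N. Berman, B.~Klopsch, and U.~Onn, \emph{On pro-isomorphic zeta functions of $D^\ast$-groups of even Hirsch length}, Israel J. Math. \textbf{269} (2025), 617--695.

\bibitem{BKOv2}
M.~N. Berman, B.~Klopsch, and U.~Onn, earlier version of~\cite{BKO}, arXiv:1511.06360v2.

\bibitem{BMW}
P.~A. Brooksbank, J.~Maglione, and J.~B. Wilson, \emph{A fast isomorphism test for groups of genus 2}, arXiv:1508.03033.

\bibitem{duS}
M.~du~Sautoy, \emph{Zeta functions of quasi-split reductive algebraic groups over local fields}, arXiv:2611.03470.

\bibitem{GS}
F.~J. Grunewald and D.~Segal, \emph{Reflections on the classification of torsion-free nilpotent groups}, Group Theory. Essays for Philip Hall, Academic Press, London, 1984, pp.~121--158.

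\bibitem{GSS}
F.~J. Grunewald, D.~Segal, and G.~C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{LW}
M.~L. Lewis and J.~B. Wilson, \emph{Isomorphism in expanding families of indistinguishable groups}, arXiv:1010.5466.

\bibitem{MS}
Y.~Moadim-Lesimcha and M.~M. Schein, \emph{Pro-isomorphic zeta functions of some $D^\ast$ Lie lattices of even rank}, arXiv:2205.00419.

\end{thebibliography}

\end{document}
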